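\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Spz}{\mathrm{Sp}(2g,\ZZ)}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[Quantum cohomology of the moduli space of bundles]
{A short derivation of the quantum cohomology of the moduli space
of rank two bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

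\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's presentation of the quantum
cohomology of the moduli space of stable rank two bundles with fixed
odd determinant over a curve of genus $g\geq 3$. It starts from the
classical cohomology ring and reads each quantum coefficient from one
Segre class on the Jacobian. The same argument covers genus $2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a compact Riemann surface $\Sigma$ of genus $g\geq 2$ and a line
bundle $\xi$ of degree $1$ on it. The stable bundles of rank two and
determinant $\xi$ form a smooth projective variety $M$ of dimension
$3g-3$. The group $H^2(M;\ZZ)$ has an ample generator $\alpha$, and
$c_1(M)=2\alpha$ (see~\cite{Ra}). We write $A$ for the homology class
with $\alpha[A]=1$. Cohomology has rational coefficients unless we
say otherwise.

We shall use quantum cohomology for $M$ and for one auxiliary
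variety. Let $X$ be a smooth projective variety in which every
rational curve represents a positive multiple of a class $A$ with
$c_1(X)[A]>0$. The Gromov--Witten invariant $\Psi^X_{dA}(a,b,c)$ is
the integral of $\ev_1^*a\,\ev_2^*b\,\ev_3^*c$ over the virtual class
of the space $\overline{\mathcal M}_{0,3}(X,dA)$ of stable maps. If
$H^1(C,f^*T_X)=0$ for all these maps $f:C\to X$, the space is smooth
and the virtual class is its fundamental class. The quantum product
on $QH_q^*(X)=H^*(X)[q]$ is
$$
 a*b=\sum_{d\geq0}q^d\,\Phi^X_{dA}(a,b),\qquad
 \int_X\Phi^X_{dA}(a,b)\,c=\Psi^X_{dA}(a,b,c).
$$
It is associative and graded commutative, with unit $1$ and
$\deg q=2c_1(X)[A]$. It reduces to the cup product at $q=0$, and it
is preserved by symplectomorphisms~\cite{RT,Be,LT}. The ring
$QH^*(X)$ is obtained by setting $q=1$. We denote by
$[a]_d\in H^*(X)$ the coefficient of $q^d$ in $a\in QH^*_q(X)$.

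A presentation of $QH^*(M)$ was predicted by Bershadsky, Johansen,
Sadov and Vafa~\cite{BJSV}. The ring was computed by
Donaldson~\cite{Do} for $g=2$ and by Mu\~noz~\cite{Mu} for $g\geq3$.
The proof in~\cite{Mu} describes the lines in $M$ by wall-crossing
for bundles on $\Sigma\times\PP^1$, identifies their Gromov--Witten
invariants with Donaldson invariants, and then takes the coefficients
of the relations from the Floer cohomology of
$\Sigma\times\mathbb S^1$, found in~\cite{MuF}. In a later
note~\cite{MuA}, Mu\~noz showed that gauge theory can be avoided. We
know that note only from its abstract, so we cannot compare with it
step by step, and our evaluation of the coefficients may overlap
with it.

The proof given here quotes nothing from \cite{Mu,MuF,MuA}. Its
cohomological input is the classical ring, with the value of one top
degree monomial to fix the fundamental class. For degree reasons the
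quantum relations obey the classical recursion up to one unknown
number $c_r$ at each step. We find these numbers by multiplying the
relations by the monomials $\beta^{r-1}\gamma^{g-r}$ in the standard
generators. Such a monomial is annihilated by $\beta$ and $\gamma$ in
$H^*(M)$, so it isolates a single coefficient of a relation. The
contribution of the lines to the product is a single Segre class,
because the classical relations restrict to the defining relation of
a projective bundle that carries all the lines. So we need neither
gauge theory nor wall-crossing, and no general formula for the
intersection numbers of $M$ or for its invariants of degree one.

Several of the ideas are borrowed. The projective bundle is
Ramanan's~\cite{Ra}, and the restriction of the classical relations
to it appears in King and Newstead~\cite[section 4]{KN}. Its use for
counting lines, its quantum ring, and the chain of ideals in
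lemma~\ref{lem:ideals} come from~\cite{Mu}, where the idea of a
quantum recursion is attributed to Siebert and Tian. Lifting
classical relations to quantum ones is the method of~\cite{ST2}. We
classify lines by their splitting along $\PP^1$, a standard device
for rational curves in $M$ (see~\cite{Ki,Ca,Su}).

Section~\ref{sec:classical} collects what we need about $H^*(M)$.
The lines are found in section~\ref{sec:lines}, and their
contribution is computed in section~\ref{sec:first}. The presentation
for $g\geq3$ is proved in section~\ref{sec:quantum}
(theorem~\ref{thm:main}), and section~\ref{sec:low} deals with low
genus.

\section{The classical ring of $M$}
\label{sec:classical}

Let $\sigma\in H^2(\Sigma)$ be the class of a point, and let
$e_1,\dots,e_{2g}$ be a symplectic basis of $H^1(\Sigma;\ZZ)$, with
$e_je_{j+g}=\sigma$. A universal bundle $\cU$ on $\Sigma\times M$
gives classes $\alpha$, $\psi_j$, $\beta$ of degrees $2$, $3$, $4$ by
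\begin{equation}
\label{eq:gens}
 4c_2(\cU)-c_1(\cU)^2
 =2\sigma\ox\alpha+4\sum_{j=1}^{2g}e_j\ox\psi_j-1\ox\beta .
\end{equation}
Let $\bA=\QQ[\alpha,\beta]\ox\Lambda(\psi_1,\dots,\psi_{2g})$ be the
free graded commutative algebra on these symbols. The polynomial ring
$R=\QQ[\alpha,\beta,\gamma]$, with $\deg\gamma=6$, maps to $\bA$ by
$\gamma\mapsto-2\sum_{j=1}^g\psi_j\psi_{j+g}$. Thus
$(\sum e_j\ox\psi_j)^2=\sigma\ox\gamma$, as in~\cite{KN}.

The $\psi_j$ are a basis of $H^3=H^3(M)$. For $0\leq k\leq g$, let
$\Lambda^k_0H^3$ be the kernel of multiplication by $\gamma^{g-k+1}$
on $\Lambda^kH^3\subset\bA$. It contains every product of $k$ of the
elements $\psi_1,\dots,\psi_g$. The mapping class group of the
pointed surface acts on $M$ by symplectomorphisms. On cohomology it
acts through $\Spz$, fixing $\alpha$, $\beta$, $\gamma$ and making
$H^3$ the standard representation. The modules $\Lambda^k_0H^3$ are
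absolutely irreducible and pairwise non-isomorphic, since $\Spz$ is
Zariski dense in $\mathrm{Sp}(2g,\CC)$.

Define $\zeta_n\in R$, of degree $2n$, by $\zeta_0=1$ and
\begin{equation}
\label{eq:zeta}
 \zeta_{n+1}=\alpha\zeta_n+n^2\beta\zeta_{n-1}
 +2n(n-1)\gamma\zeta_{n-2},\qquad n\geq0 .
\end{equation}
Terms with negative index are zero, here and below. Put
$I_n=(\zeta_n,\zeta_{n+1},\zeta_{n+2})\subset R$. Then $I_0=R$, and
the recursion shows that
\begin{equation}
\label{eq:I}
 I_n=(\zeta_n,\zeta_{n+1},\gamma\zeta_{n-1}),\qquad
 \gamma I_{n-1}\subset I_n,\qquad n\geq1 .
\end{equation}

\begin{prop}[\cite{KN,Th}]
\label{prop:classical}
The cup product induces an isomorphism
$$
 \bigoplus_{k=0}^{g}\Lambda^k_0H^3\ox R/I_{g-k}\;\cong\;H^*(M).
$$
Moreover $\beta^n\in I_n$ for all $n\geq0$, and
$\int_M\gamma^{g-1}=2^{g-1}g!$.
\end{prop}

The isomorphism is \cite[proposition 2.5 and theorem 3.1]{KN}; the
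ideals were found independently by Baranovsky, Siebert and Tian, and
Zagier. The assertion on $\beta^n$ is in \cite[proposition 3.3]{KN},
and the integral follows by iterating \cite[proposition 26]{Th}.

\begin{lem}
\label{lem:test}
For $1\leq r\leq g$ put $T_r=\beta^{r-1}\gamma^{g-r}\in R$. Then
$\beta T_r=\gamma T_r=0$ in $H^*(M)$, and
$$
 \int_M\alpha^{r-1}T_r=(-1)^{r-1}\,2^{g+r-2}\,\frac{g!}{r}.
$$
\end{lem}

\begin{proof}
By~\eqref{eq:I}, $\gamma^{g-n}I_n\subset I_g$ for $0\leq n\leq g$.
Hence $\beta^n\gamma^{g-n}=0$ in $H^*(M)$, which gives the first
claim. Call the integral $u_r$. For $r\geq2$ we have in $H^*(M)$
$$
 0=\beta^{r-2}\gamma^{g-r}(\zeta_{r+1}-\alpha\zeta_r)
  =r^2\,T_r\zeta_{r-1}+2r(r-1)\,T_{r-1}\zeta_{r-2}.
$$
Since $\zeta_n\equiv\alpha^n$ modulo $(\beta,\gamma)$, integration
gives $ru_r=-2(r-1)u_{r-1}$. The formula follows from
$u_1=2^{g-1}g!$.
\end{proof}

\section{Lines in $M$}
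\label{sec:lines}

By a line in $M$ we mean a morphism $\PP^1\to M$ of class $A$. We
first construct the variety through which all lines factor.

Let $\cL$ be a Poincar\'e bundle on $\Sigma\times\Jac$, where $\Jac$
parametrises line bundles of degree $0$. Normalise it so that
$\lambda=c_1(\cL)=\sum e_j\ox\phi_j$ with $\phi_j\in H^1(\Jac)$. Then
$\lambda^2=-2\sigma\omega$, where $\omega=\sum_{j=1}^g\phi_j\phi_{j+g}$
is the theta class, so that $\int_{\Jac}\omega^g=g!$. For $L\in\Jac$
the bundle $L^2\xi^{-1}$ has degree $-1$, so the spaces
$H^1(L^2\xi^{-1})$ form a bundle
$\cE=R^1\mathrm{pr}_{\Jac*}(\cL^2\xi^{-1})$ of rank $g$. By
Grothendieck--Riemann--Roch,
$$
 \ch\cE=-\int_\Sigma e^{2\lambda-\sigma}\bigl(1-(g-1)\sigma\bigr)
 =g+4\omega .
$$
Hence $\cE$ has total Chern class $e^{4\omega}$ and total Segre class
$e^{-4\omega}$. Let $N\to\Jac$ be the bundle of one-dimensional
subspaces of $\cE$, and put $h=c_1(\cO_N(1))$. In $H^*(N)$ we have
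\begin{equation}
\label{eq:N}
 \sum_{j=0}^g\frac{(4\omega)^j}{j!}\,h^{g-j}=0,\qquad
 \int_N\omega^{g-r}h^{g-1+r}=(-4)^r\,\frac{g!}{r!}
 \quad(0\leq r\leq g).
\end{equation}

On $\Sigma\times N$ there is a universal non-split extension
\begin{equation}
\label{eq:univ}
 0\to\cL\ox\cO_N(1)\to\mathbb E\to\xi\ox\cL^{-1}\to0 .
\end{equation}
Its members are stable, since a line subbundle of positive degree
would map isomorphically to the quotient and split the sequence. So
it defines a morphism $i:N\to M$. Comparing~\eqref{eq:gens} with
$$
 4c_2(\mathbb E)-c_1(\mathbb E)^2=-(h+2\lambda-\sigma)^2
 =2\sigma(h+4\omega)-4h\lambda-h^2
$$
we find
\begin{equation}
\label{eq:pull}
 i^*\alpha=h+4\omega,\qquad i^*\psi_j=-h\phi_j,\qquad i^*\beta=h^2 .
\end{equation}
Every rational curve in $N$ lies in a fibre $\PP^{g-1}$, on which
$i^*\alpha$ is the hyperplane class. So the class $\ell$ of a line in
a fibre satisfies $i_*\ell=A$ and $c_1(N)[\ell]=g$.

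\begin{prop}
\label{prop:lines}
Every line $f:\PP^1\to M$ equals $i\circ\tilde f$ for a unique
$\tilde f:\PP^1\to N$ of class $\ell$. Moreover
$H^1(\PP^1,f^*T_M)=0$.
\end{prop}

\begin{proof}
Let $E$ be the pull-back of $\cU$ to $\Sigma\times\PP^1$, and write
$\det E=\xi\boxtimes\cO(m)$. By~\eqref{eq:gens}, $4c_2(E)-2m=2$. So
$m$ is odd, and after twisting by a line bundle from $\PP^1$ we have
$m=1$ and $c_2(E)=1$.

On a general fibre of $p:\Sigma\times\PP^1\to\Sigma$, the bundle $E$
splits as $\cO(a)\oplus\cO(1-a)$ with $a\geq1$. Then $L=p_*(E(-a))$
is torsion free of rank one, hence a line bundle. The evaluation map
$L\boxtimes\cO(a)\to E$ has no zeros on a general fibre. It does not
vanish on a whole fibre $p^{-1}(x)$, for then the identity of $L$
would factor through $L(x)$. So its zero scheme has finite length
$z$. With $l=\deg L$ we get
$$
 1=c_2(E)=l(1-a)+a(1-l)+z=a-l(2a-1)+z .
$$
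Stability of $E$ on a general $\Sigma\times\{t\}$ gives $l\leq0$.
Therefore $a=1$ and $l=z=0$, and there is an exact sequence
\begin{equation}
\label{eq:ext}
 0\to L\boxtimes\cO(1)\to E\to(\xi\ox L^{-1})\boxtimes\cO\to0 .
\end{equation}
Its class lies in $H^1(L^2\xi^{-1})\ox H^0(\cO(1))$ and, by
stability, vanishes at no $t\in\PP^1$. It therefore defines a linear
embedding $\tilde f$ of $\PP^1$ in the fibre of $N$ over $L$, with
$i\circ\tilde f=f$.

By~\eqref{eq:ext}, $E$ is $\cO(1)\oplus\cO$ on every fibre of $p$.
Any lift of $f$ of class $\ell$ pulls \eqref{eq:univ} back to a
sequence of the shape~\eqref{eq:ext}. The middle term is a twist of
$E$ by a line bundle from $\PP^1$, and comparing determinants shows
that it is $E$. The subbundle is also the same, because
$\cO(1)\oplus\cO$ has only one subbundle $\cO(1)$. A bundle together
with a subbundle determines the extension class up to a scalar, so
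the lift is $\tilde f$.

Finally, $\End_0E$ is $\cO(1)\oplus\cO\oplus\cO(-1)$ on the fibres of
$p$, so $R^1p_*\End_0E=0$. As $T_M=R^1\mathrm{pr}_{M*}\End_0\cU$, the
Leray sequences of the two projections give
$$
 H^1(\PP^1,f^*T_M)=H^2(\Sigma\times\PP^1,\End_0E)
 =H^1(\Sigma,R^1p_*\End_0E)=0 .
$$
\end{proof}

\begin{cor}
\label{cor:GW}
For all $a,b\in H^*(M)$ we have
$\Phi^M_A(a,b)=i_*\Phi^N_\ell(i^*a,i^*b)$.
\end{cor}

\begin{proof}
A genus zero stable map of class $A$ or $\ell$ consists of one line
with contracted trees attached, and it has no non-trivial
automorphisms. It is unobstructed. For $M$ this is
proposition~\ref{prop:lines}, and for $N$ it holds because on a fibre
$T_N$ is an extension of a trivial bundle by $T_{\PP^{g-1}}$. By the
same proposition, composition with $i$ is a bijective morphism
$\overline{\mathcal M}_{0,3}(N,\ell)\to\overline{\mathcal M}_{0,3}(M,A)$
of smooth projective varieties, compatible with the evaluation maps.
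Hence $\Psi^M_A(a,b,c)=\Psi^N_\ell(i^*a,i^*b,i^*c)$ for all $c$.
\end{proof}

\section{Computation of the first quantum correction}
\label{sec:first}

Write $h^{*n}$ for the $n$th quantum power of $h$ in $QH^*_q(N)$.

\begin{lem}
\label{lem:QN}
Quantum multiplication by a class from $H^*(\Jac)$ coincides with cup
multiplication. Also $h^{*n}=h^n$ for $n<g$ and $h^{*g}=h^g+q$, so
that
\begin{equation}
\label{eq:QN}
 \sum_{j=0}^g\frac{(4\omega)^j}{j!}\,h^{*(g-j)}=q .
\end{equation}
\end{lem}

\begin{proof}
Let $s\in H^*(\Jac)$. Rational curves lie in fibres, so
$\ev_1^*s=\ev_2^*s$, and
$\Psi^N_{d\ell}(s,b,c)=\Psi^N_{d\ell}(1,sb,c)=0$ for $d>0$. Since
$\deg q=2g$, there is no correction to $h^{*n}$ for $n<g$, and
$h^{*g}=h^g+\Psi^N_\ell(h,h^{g-1},\mathrm{pt})\,q$. The lines through
a point stay in its fibre, so this invariant counts the lines through
two points of $\PP^{g-1}$ and equals $1$. Now use~\eqref{eq:N}.
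\end{proof}

For $a\in QH^*_q(M)$ and $b\in QH^*_q(N)$, write $a\sim b$ if
$$
 i^*[a]_0=[b]_0\qquad\text{and}\qquad [a]_1=i_*[b]_1 .
$$
This relation is $\QQ$-linear, and $1\sim1$.

\begin{lem}
\label{lem:sim}
If $a\sim b$ and $a'\sim b'$, then $a*a'\sim b*b'$.
\end{lem}

\begin{proof}
The first condition is clear. For the second, we have
$$
 [a*a']_1=\Phi^M_A([a]_0,[a']_0)+[a]_1[a']_0+[a]_0[a']_1 .
$$
By corollary~\ref{cor:GW} and the projection formula, each summand is
the image under $i_*$ of the corresponding summand of $[b*b']_1$.
\end{proof}

Assume from now until section~\ref{sec:low} that $g\geq3$. For $f$ in
$\bA[q]$ or $R[q]$, let $f_M\in QH^*_q(M)$ be the value of $f$ when
all products are taken to be quantum products. In particular
$\gamma_M=-2\sum\psi_j*\psi_{j+g}$. For $f\in R$, let
$f_N\in QH^*_q(N)$ be the image of $f$ under the ring homomorphism
$$
 \alpha\mapsto h+4\omega,\qquad\beta\mapsto h^{*2},\qquad
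 \gamma\mapsto-2\omega h^{*2}.
$$
As $g\geq3$, we have $h^{*2}=h^2$, and \eqref{eq:pull} says that
$\alpha\sim h+4\omega$, $\psi_j\sim-h\phi_j$ and $\beta\sim h^{*2}$.
Lemmas~\ref{lem:QN} and~\ref{lem:sim} then give
\begin{equation}
\label{eq:sim}
 f_M\sim f_N\qquad\text{for all }f\in R .
\end{equation}
For instance $[\gamma_M]_1=i_*[\gamma_N]_1=0$. Higher powers of $q$
cannot occur in degree $6$, so $\gamma_M$ is the classical class
$\gamma$.

\begin{prop}
\label{prop:integral}
For $1\leq r\leq g$,
$$
 \int_M\bigl[(T_r\zeta_{r+1})_M\bigr]_1=(-1)^g\,2^{g+r}(r+1)\,g! .
$$
\end{prop}

\begin{proof}
In terms of $F=\sum\zeta_nt^n/n!$, the recursion~\eqref{eq:zeta}
reads $(1-\beta t^2)F'=(\alpha+\beta t+2\gamma t^2)F$. Substitute
$(\alpha,\beta,\gamma)=(x+4y,\,x^2,\,-2yx^2)$, where $x$ and $y$ are
commuting variables. The equation becomes $F'/F=4y+x/(1-xt)$, so
$F=e^{4yt}/(1-xt)$. Hence
$$
 (\zeta_n)_N=n!\sum_{j=0}^n\frac{(4\omega)^j}{j!}\,h^{*(n-j)} .
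$$
Take $n=r+1$ and multiply by $(T_r)_N=(-2\omega)^{g-r}h^{*(2g-2)}$.
The factor $\omega^{g-r}$ annihilates $\omega^j$ for $j>r$, so we may
let $j$ run from $0$ to $g$ and apply~\eqref{eq:QN}:
\begin{align*}
 (T_r\zeta_{r+1})_N
 &=(r+1)!\,(-2\omega)^{g-r}\sum_{j=0}^g
   \frac{(4\omega)^j}{j!}\,h^{*(2g-1+r-j)}\\
 &=q\,(r+1)!\,(-2\omega)^{g-r}\,h^{*(g-1+r)} .
\end{align*}
The coefficient of $q$ is the cup product
$(r+1)!\,(-2\omega)^{g-r}h^{g-1+r}$. By~\eqref{eq:N} its integral
over $N$ is $(r+1)(-2)^{g-r}(-4)^r\,g!$, and by~\eqref{eq:sim} this
is the integral we want.
\end{proof}

\section{The quantum ring of $M$}
\label{sec:quantum}

For $0\leq r\leq g$ consider the homogeneous ideal
$$
 K_r=\{f\in R[q]\;:\;(\psi_1\cdots\psi_{g-r}\,f)_M=0\}.
$$
Note that $qf\in K_r$ implies $f\in K_r$, since $QH^*_q(M)$ is a free
$\QQ[q]$-module.

\begin{lem}
\label{lem:ideals}
\begin{enumerate}
\item[(a)] The quantum product induces an isomorphism
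$$
 \bigoplus_{k=0}^{g}\Lambda^k_0H^3\ox R[q]/K_{g-k}\;\cong\;QH^*_q(M).
$$
\item[(b)] Setting $q=0$ maps $K_r$ onto $I_r$. In particular
$K_0=R[q]$.
\item[(c)] For $1\leq r\leq g$ we have
$\gamma K_{r-1}\subset K_r\subset K_{r-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_k\subset H^*(M)$ be the $k$th summand in
proposition~\ref{prop:classical}. It is the isotypic component of
type $\Lambda^k_0H^3$. The quantum product is $\Spz$-equivariant, so
$x\ox f\mapsto(xf)_M$ is an equivariant graded map
$$
 \nu_k:\Lambda^k_0H^3\ox R[q]\to V_k[q].
$$
It is onto modulo $q$, hence onto by induction on the degree. By
absolute irreducibility its kernel is $\Lambda^k_0H^3\ox K$ for some
subspace $K\subset R[q]$. Testing on $x=\psi_1\cdots\psi_k$ shows
that $K=K_{g-k}$. This proves (a).

By proposition~\ref{prop:classical}, setting $q=0$ maps $K_{g-k}$
into $I_{g-k}$. Conversely, let $f\in I_{g-k}$. Then $\nu_k(x\ox f)$
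is divisible by $q$, so it equals $q\,\nu_k(y)$ for some $y$. Thus
$x\ox f-qy\in\Lambda^k_0H^3\ox K_{g-k}$. Applying a linear form on
$\Lambda^k_0H^3$ with value $1$ on $x$, we get an element of
$K_{g-k}$ congruent to $f$ modulo $q$. This proves (b).

The second inclusion in (c) is clear from the definition. For the
first, put $k=g-r$. In $\bA$ we have
$$
 \psi_1\cdots\psi_k\,\gamma
 =-2\sum_{j=k+1}^g(\psi_1\cdots\psi_k\psi_j)\,\psi_{j+g}.
$$
Each product in parentheses lies in $\Lambda^{k+1}_0H^3$, so by (a)
it is annihilated by $K_{r-1}$ in $QH^*_q(M)$.
\end{proof}

By (b) we can choose homogeneous lifts $Z_r\in K_r$ of $\zeta_r$, for
$0\leq r\leq g$, and $Z_{g+1}\in K_g$ of $\zeta_{g+1}$. Since
$\deg q=4$, we have $Z_0=1$ and $Z_1=\alpha$.

\begin{prop}
\label{prop:rec}
For $1\leq r\leq g$ we have $K_r=(Z_r,Z_{r+1},\gamma Z_{r-1})$, and
there is $c_r\in\QQ$ such that
\begin{equation}
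\label{eq:Z}
 Z_{r+1}=\alpha Z_r+r^2(\beta+c_rq)Z_{r-1}+2r(r-1)\gamma Z_{r-2}.
\end{equation}
\end{prop}

\begin{proof}
The three elements lie in $K_r$ by (c), and they lift the
generators~\eqref{eq:I} of $I_r$. So any homogeneous element of $K_r$
is a combination of them plus $qf$, with $f\in K_r$ of lower degree.
By induction they generate $K_r$. It follows that the part of $K_r$
of degree $2r$ is $\QQ Z_r$, and this also holds for $r=0$.

Now $Z_{r+1}-\alpha Z_r-r^2\beta Z_{r-1}-2r(r-1)\gamma Z_{r-2}$ lies
in $K_{r-1}$ by (c), and it is divisible by $q$ by~\eqref{eq:zeta}.
The quotient is an element of $K_{r-1}$ of degree $2r-2$, hence a
rational multiple of $Z_{r-1}$.
\end{proof}

\begin{prop}
\label{prop:c}
For $1\leq r\leq g$ we have $c_r=(-1)^{g+r}\,8$.
\end{prop}

\begin{proof}
Put $s_r=\sum_{j=1}^rj^2c_j$, and write
$Z_{r+1}\equiv\zeta_{r+1}+qW_r$ modulo $q^2$, with $W_r\in R$.
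Induction on~\eqref{eq:Z} shows that $W_r\equiv s_r\alpha^{r-1}$
modulo $(\beta,\gamma)$. So $T_rW_r=s_r\alpha^{r-1}T_r$ in $H^*(M)$,
by lemma~\ref{lem:test}.

Since $Z_{r+1}\in K_r$ and $\gamma^{g-r}K_r\subset K_g$, we have
$(T_rZ_{r+1})_M=0$. The coefficient of $q$ in this equation is
$$
 \bigl[(T_r\zeta_{r+1})_M\bigr]_1+s_r\,\alpha^{r-1}T_r=0 .
$$
Integrating with proposition~\ref{prop:integral} and
lemma~\ref{lem:test}, we obtain
$$
 (-1)^g\,2^{g+r}(r+1)\,g!+s_r\,(-1)^{r-1}\,2^{g+r-2}\,\frac{g!}{r}=0 .
$$
So $s_r=(-1)^{g+r}\,4r(r+1)$, which is also true for $r=0$. Therefore
$r^2c_r=s_r-s_{r-1}=(-1)^{g+r}\,8r^2$.
\end{proof}

It only remains to set $q=1$ and write the result in the form given
in~\cite[theorem 20]{Mu}.

\begin{thm}[Mu\~noz]
\label{thm:main}
Let $g\geq3$. Define $Q^1_r,Q^2_r,Q^3_r\in\QQ[\alpha,\beta,\gamma]$
by $(Q^1_0,Q^2_0,Q^3_0)=(1,0,0)$ and, for $r\geq0$,
$$
 \left\{\begin{array}{l}
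 Q^1_{r+1}=\alpha Q^1_r+r^2Q^2_r\\[3pt]
 Q^2_{r+1}=\bigl(\beta+(-1)^{r+g+1}8\bigr)Q^1_r
           +\frac{2r}{r+1}Q^3_r\\[3pt]
 Q^3_{r+1}=\gamma Q^1_r
 \end{array}\right.
$$
and put $J_r=(Q^1_r,Q^2_r,Q^3_r)$. Then the quantum product induces
an $\Spz$-equivariant isomorphism
$$
 \bigoplus_{k=0}^{g-1}\Lambda^k_0H^3\ox
 \QQ[\alpha,\beta,\gamma]/J_{g-k}\;\cong\;QH^*(M).
$$
Thus, as a ring, $QH^*(M)$ is the quotient of $\bA$ by
$\sum_{k=0}^g\Lambda^k_0H^3\cdot J_{g-k}$. The class
$\gamma=-2\sum\psi_j\psi_{j+g}$ is the same for the cup product and
the quantum product.
\end{thm}

\begin{proof}
Set $q=1$. By~\eqref{eq:Z}, proposition~\ref{prop:c} and induction
on $r$,
$$
 Q^1_r=Z_r,\qquad r^2Q^2_r=Z_{r+1}-\alpha Z_r,\qquad
 Q^3_r=\gamma Z_{r-1}\qquad(0\leq r\leq g).
$$
So $K_r$ specialises to $J_r$, by proposition~\ref{prop:rec}, and
lemma~\ref{lem:ideals}(a) specialises to the stated isomorphism. The
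description as a quotient follows from the Lefschetz decomposition
$\bA=\sum_{k=0}^g\Lambda^k_0H^3\cdot R$. The last assertion was
proved after~\eqref{eq:sim}.
\end{proof}

According to~\cite{MuF}, the instanton Floer cohomology
$HF^*(\Sigma\times\mathbb S^1;\CC)$, for the $SO(3)$-bundle with
$w_2$ dual to $\mathbb S^1$, has the presentation of
theorem~\ref{thm:main} with $(-1)^{r+1}$ in place of $(-1)^{r+g+1}$.
As in~\cite{Mu}, the two results together give the following.

\begin{cor}
For $g\geq3$ the rings $QH^*(M)\ox\CC$ and
$HF^*(\Sigma\times\mathbb S^1;\CC)$ are isomorphic.
\end{cor}

\begin{proof}
They are the specialisations of the graded ring $QH^*_q(M)\ox\CC$ at
$q=1$ and at $q=(-1)^g$. Choose $\varepsilon\in\CC$ with
$\varepsilon^4=(-1)^g$. The automorphism that multiplies the part of
degree $n$ by $\varepsilon^n$ identifies the two.
\end{proof}

\section{Genus one and genus two}
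\label{sec:low}

In low genus the presentation holds once the generator $\beta$ is
shifted by a constant.

\begin{ex}
For $g=1$ the moduli space is a point. Its quantum ring $\QQ$ is
$\QQ[\alpha,\hat\beta,\gamma]/(\alpha,\hat\beta+8,\gamma)$, which has
the form of theorem~\ref{thm:main} with $\hat\beta=\beta-8$.
\end{ex}

\begin{ex}
Let $g=2$. Apart from the equality $\gamma_M=\gamma$, the hypothesis
$g\geq3$ was used only to get $\beta\sim h^{*2}$. Now
$h^{*2}=h^2+q$. From~\eqref{eq:N} and~\eqref{eq:pull} we get
$\int_Ni^*\gamma=16$, while $\int_M\gamma=4$, so $i_*1=4$. Hence
$$
 \hat\beta=\beta+4q\;\sim\;h^{*2}.
$$
The element $\hat\beta$ is homogeneous, invariant under $\Spz$ and
congruent to $\beta$ modulo $q$. If we define $f_M$ by evaluating the
variable $\beta$ at $\hat\beta$, then \eqref{eq:sim} and the
arguments from proposition~\ref{prop:integral} onwards apply
unchanged. So the presentation of theorem~\ref{thm:main} holds with
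the generators $\alpha$, $\beta+4$ and
$\gamma_M=-2\sum\psi_j*\psi_{j+2}$. Finally
$[\gamma_M]_1=-2\,i_*\omega=-4\alpha$, because $\int_N\omega h^2=-8$
and $\int_M\alpha\beta=-4$. Thus $\gamma_M=\gamma-4\alpha$ in
$QH^*(M)$. This recovers Donaldson's result~\cite{Do}, in the form
given in~\cite[example 24]{Mu}, without using the model of $M$ as an
intersection of two quadrics.
\end{ex}

\end{document}
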